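\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Sun's congruences for trinomial coefficients]{A short proof of Sun's congruences for generalized central trinomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_k(b,c)$ and $M_k(b,c)$ be the generalized central trinomial coefficients and Motzkin numbers. Z.-W. Sun evaluated six parametric sums of these numbers and their products modulo an odd prime $p$. We prove all six congruences with the binomial theorem and a count of degrees. The two linear sums become single terms after a shift of $b$. The other four follow together from the fact that, after rescaling, $T_k(b,c)$ agrees modulo $p$ for $0\le k<p$ with a polynomial in $k$ of degree at most $(p-1)/2$. We also obtain Sun's congruence
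\[
\sum_{k=0}^{n-1}(2k+1)T_k(b,c)^2(b^2-4c)^{n-1-k}\equiv0\pmod{n^2}
\]
by telescoping.
\end{abstract}

\subjclass[2020]{Primary 11A07, 11B75; Secondary 05A10, 11B65}
\keywords{Congruences, central trinomial coefficients, Motzkin numbers, finite differences}
\maketitle

\section{Introduction}

Write $C_j=\frac1{j+1}\binom{2j}{j}=\binom{2j}{j}-\binom{2j}{j+1}$ for the Catalan numbers, and $[x^n]F$ for the coefficient of $x^n$ in $F$. The \emph{generalized central trinomial coefficients} and the \emph{generalized Motzkin numbers} are
\[
T_n(b,c)=\sum_{j=0}^{\lfloor n/2\rfloor}\binom n{2j}\binom{2j}{j}b^{n-2j}c^j,
\qquad
M_n(b,c)=\sum_{j=0}^{\lfloor n/2\rfloor}\binom n{2j}C_j\,b^{n-2j}c^j .
\]
Thus $T_n(b,c)=[x^n](x^2+bx+c)^n$. The choice $b=c=1$ gives the ordinary central trinomial coefficients and Motzkin numbers, and $T_n(3,2)$ is the central Delannoy number $D_n$.

Our purpose is to give a short proof of the following theorem of Z.-W. Sun \cite[Theorem 1.2]{S1}, in which $\leg{\cdot}{p}$ is the Legendre symbol.

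\begin{theorem}[Sun]
Fix an odd prime $p$ and integers $b,c$. Put $d=b^2-4c$ and $D=b^2-4c^2$.

{\rm(i)} If $m$ is an integer prime to $p$, then
\[
\sum_{k=0}^{p-1}\frac{T_k(b,c)}{m^k}\equiv\leg{(m-b)^2-4c}{p}\pmod p,\tag{1.1}
\]
\[
2c\sum_{k=0}^{p-1}\frac{M_k(b,c)}{m^k}\equiv(m-b)^2-\bigl((m-b)^2-4c\bigr)\leg{(m-b)^2-4c}{p}\pmod p.\tag{1.2}
\]

{\rm(ii)} The sums of squares satisfy
\[
\sum_{k=0}^{p-1}\frac{T_k(b,c)^2}{d^k}\equiv\leg{cd}{p}\pmod p\qquad\text{if }p\nmid d,\tag{1.3}
\]
\[
\sum_{k=0}^{p-1}\frac{T_k(b,c^2)^2}{(b-2c)^{2k}}\equiv\leg{-c^2}{p}\pmod p\qquad\text{if }p\nmid b-2c.\tag{1.4}
\]

{\rm(iii)} The mixed sums satisfy
\[
\sum_{k=0}^{p-1}\frac{T_k(b,c)M_k(b,c)}{d^k}\equiv0\pmod p\qquad\text{if }p\nmid d,\tag{1.5}
\]
\[
\sum_{k=0}^{p-1}\frac{T_k(b,c^2)M_k(b,c^2)}{(b-2c)^{2k}}\equiv\frac{4b}{b+2c}\leg Dp\pmod p\qquad\text{if }p\nmid cD.\tag{1.6}
\]
\end{theorem}

Sun also assumes $p\nmid c$ in (1.5). We shall not need this.

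\begin{example}
Taking $b=c=1$ in (1.4), and $(b,c)=(3,2)$ in (1.3), gives
\[
\sum_{k=0}^{p-1}T_k(1,1)^2\equiv\leg{-1}p\pmod p,\qquad \sum_{k=0}^{p-1}D_k^2\equiv\leg2p\pmod p.
\]
\end{example}

The proof in \cite{S1} divides part (i) into four cases. For parts (ii) and (iii) it first relates $T_k$ to $T_{p-1-k}$ through Legendre polynomials. It then makes a separate generating function computation for each of (1.3)--(1.6), with a congruence for Lucas sequences in (1.3) and an extra case in (1.4).

Several of the congruences have since been revisited. S. Mattarei and R. Tauraso \cite{MT} obtained (1.1) for $b=c=1$ by truncating the generating function, and their argument applies to all $b,c$. Longer arguments give refinements modulo higher powers of $p$: see J.-Y. Chen and C. Wang \cite{CW} for (1.4) with $p\nmid cD$, Sun \cite{S3} for (1.5), and J.-C. Liu \cite{L} for (1.6) with $b=c=1$. We know of no proof of the whole theorem other than the original one.

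The proof below has no case distinctions and uses no generating functions, Legendre polynomials or Lucas sequences. Part (i) is a shift of $b$, and (1.3)--(1.6) come from two substitutions in one lemma. Remark 2.4 credits the known ingredients.

As a supplement, we reprove the two congruences in \cite[Theorem 1.8(ii)]{S1}.

\begin{theorem}
Let $b,c\in\mathbb Z$, $d=b^2-4c$ and $U_n=[x^1](b+x+c/x)^n$. For all $n\ge1$,
\[
\sum_{k=0}^{n-1}(2k+1)T_k(b,c)^2d^{n-1-k}=n^2\bigl(T_{n-1}(b,c)^2-cU_{n-1}^2\bigr),\tag{1.7}
\]
so the sum is divisible by $n^2$. Moreover, for $c\ne0$ and every odd prime $p\nmid d$,
\[
\frac1{p^2}\sum_{k=0}^{p-1}(2k+1)\frac{T_k(b,c)^2}{d^k}\equiv1+\frac{b^2}{2c}\left(\leg dp-1\right)\pmod p.\tag{1.8}
\]
\end{theorem}

\begin{remark}
Identity (1.7) is a form of the classical confluent Christoffel--Darboux formula for Legendre polynomials. Sun instead uses Clausen's identity to write the left side as $n^2$ times a binomial sum \cite[(1.20)]{S1}. We neither use nor reprove that expression, and we do not treat the remaining results of \cite{S1}.
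\end{remark}

Section 2 contains the complete proof of Theorem 1.1, and Section 3 that of Theorem 1.3.

\section{Proof of Theorem 1.1}

Put $h=(p-1)/2$. We compute in an algebraic closure $K$ of $\mathbb F_p$, with $0^0=1$. Congruences become equalities, and Euler's criterion reads $n^h=\leg np$ for $n\in\mathbb Z$. Since $p-1=-1$ and $h=-1/2$ in $K$, we have
\[
\binom{p-1}j=(-1)^j,\qquad
\binom{2j}j=(-4)^j\binom{-1/2}j=(-4)^j\binom hj
\qquad(0\le j<p).\tag{2.1}
\]
For $u\in K$ set
\[
f_n(u)=T_n(1+2u,u^2),\qquad g_n(u)=M_n(1+2u,u^2).
\]

\begin{lemma}
Let $X$ stand for $T$ or $M$. For $b,c,t,u\in K$,
\[
X_n(b+t,c)=\sum_{j=0}^n\binom nj t^{n-j}X_j(b,c),\tag{2.2}
\]
\[
f_n(u)=\sum_{j=0}^n\binom nj\binom{2j}ju^j,\qquad
g_n(u)=\sum_{j=0}^n\binom njC_{j+1}u^j.\tag{2.3}
\]
\end{lemma}

\begin{proof}
Write $c=a^2$. Expanding in powers of $x+x^{-1}$ and comparing with the definitions shows that
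\[
T_n(b,a^2)=[x^0]\bigl(b+a(x+x^{-1})\bigr)^n,\qquad
M_n(b,a^2)=[x^0](1-x^2)\bigl(b+a(x+x^{-1})\bigr)^n.
\]
Hence (2.2) is the binomial theorem. As $2+x+x^{-1}=(1+x)^2/x$, the same formulas give
\[
T_j(2u,u^2)=\binom{2j}ju^j,\qquad
M_j(2u,u^2)=\left(\binom{2j}j-\binom{2j}{j+2}\right)u^j=C_{j+1}u^j.
\]
So (2.3) is the case $(b,c,t)=(2u,u^2,1)$ of (2.2).
\end{proof}

\begin{lemma}
With $d=b^2-4c$, the following hold in the polynomial ring $K[b,c]$:
\[
T_{p-1}(b,c)=d^h,\qquad 2cM_{p-1}(b,c)=b^{p+1}-d^{h+1},\qquad T_{p-2}(b,c)=bd^{h-1}.
\]
\end{lemma}

\begin{proof}
By (2.1) and the equality $\frac1{j+1}\binom hj=\frac1{h+1}\binom{h+1}{j+1}=2\binom{h+1}{j+1}$ for $0\le j\le h$,
\begin{align*}
T_{p-1}(b,c)&=\sum_{j=0}^h\binom hj b^{2(h-j)}(-4c)^j=d^h,\\
2cM_{p-1}(b,c)&=-\sum_{j=0}^h\binom{h+1}{j+1}b^{2(h-j)}(-4c)^{j+1}=b^{p+1}-d^{h+1}.
\end{align*}
For the third formula, differentiate the first in $b$ and use $\partial T_n/\partial b=nT_{n-1}$.
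\end{proof}

\begin{proof}[Proof of Theorem 1.1{\rm(i)}]
Since $m^{p-1}=1$, equations (2.1) and (2.2) give, for $X=T$ or $M$,
\[
\sum_{k=0}^{p-1}\frac{X_k(b,c)}{m^k}
=\sum_{k=0}^{p-1}\binom{p-1}k(-m)^{p-1-k}X_k(b,c)=X_{p-1}(b-m,c).
\]
Now (1.1) and (1.2) follow from Lemma 2.2, Euler's criterion and $(b-m)^{p+1}=(b-m)^2$.
\end{proof}

\begin{lemma}
For all $u,v\in K$,
\[
\sum_{k=0}^{p-1}f_k(u)f_k(v)=(-uv)^h,\tag{2.4}
\]
\[
\sum_{k=0}^{p-1}g_k(u)f_k(v)=2u^{p-2}(u+v+4uv)(1+4v)^{h-1}.\tag{2.5}
\]
\end{lemma}

\begin{proof}
If $F\in K[z]$ has degree at most $p-1$, then
\[
\sum_{k=0}^{p-1}F(k)=\sum_{k=0}^{p-1}(-1)^{p-1-k}\binom{p-1}kF(k)=(p-1)!\,[z^{p-1}]F,\tag{2.6}
\]
because the middle expression is the $(p-1)$th finite difference of $F$ at $0$.

By (2.1) and (2.3), for $0\le k<p$ we have
\[
f_k(u)=\sum_{j=0}^h\binom hj(-4u)^j\binom kj .
\]
This is a polynomial in $k$ of degree at most $h$, in which $k^h$ has coefficient $(-4u)^h/h!$. Since $16^h=1$, (2.6) yields
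\[
\sum_{k=0}^{p-1}f_k(u)f_k(v)=(p-1)!\,\frac{(16uv)^h}{h!^2}=\binom{p-1}h(uv)^h=(-uv)^h.
\]

Next, (2.1) shows that $C_j=0$ for $h<j<p-1$. From $(1+x)^{2p}=(1+x^p)^2$ we get $C_p=\binom{2p}p=2$, and then $(p+1)C_p=(4p-2)C_{p-1}$ gives $C_{p-1}=-1$. So (2.3) becomes
\[
g_k(u)=G(k)-\binom k{p-2}u^{p-2}+2\binom k{p-1}u^{p-1}\qquad(0\le k<p),
\]
where $G$ is a polynomial of degree less than $h$. By (2.6), $\sum_{k=0}^{p-1}G(k)f_k(v)=0$. The other two terms vanish for $k<p-2$, and therefore
\[
\sum_{k=0}^{p-1}g_k(u)f_k(v)=u^{p-2}\bigl((1+2u)f_{p-1}(v)-f_{p-2}(v)\bigr).
\]
Lemma 2.2 gives $f_{p-1}(v)=(1+4v)^h$ and $f_{p-2}(v)=(1+2v)(1+4v)^{h-1}$. As $(1+2u)(1+4v)-(1+2v)=2(u+v+4uv)$, we obtain (2.5).
\end{proof}

\begin{proof}[Proof of Theorem 1.1{\rm(ii)--(iii)}]
The polynomials $T_k(b,a^2)$ and $M_k(b,a^2)$ are homogeneous of degree $k$ in $b$ and $a$. Hence, for $a\in K$ with $b\ne2a$,
\[
\frac{T_k(b,a^2)}{(b-2a)^k}=f_k\left(\frac a{b-2a}\right),\qquad
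\frac{M_k(b,a^2)}{(b-2a)^k}=g_k\left(\frac a{b-2a}\right).\tag{2.7}
\]

For (1.3) and (1.5), choose $a\in K$ with $a^2=c$, so that $(b-2a)(b+2a)=d\ne0$. Put
\[
u=\frac a{b-2a},\qquad v=\frac{-a}{b+2a}.
\]
By (2.7) for $a$ and $-a$, the two sums are the left sides of (2.4) and (2.5). Here $-uv=c/d$ and $u+v=4c/d=-4uv$. So the sums equal $(c/d)^h=\leg{cd}p$ and $0$, respectively.

For (1.4) and (1.6), put
\[
u=v=\frac c{b-2c}\in\mathbb F_p.
\]
By (2.7) with $a=c$, the two sums are again the left sides of (2.4) and (2.5). The first equals $(-u^2)^h=\leg{-c^2}p$. For the second, note that
\[
1+2u=\frac b{b-2c},\qquad 1+4u=\frac{b+2c}{b-2c}=\frac D{(b-2c)^2}.
\]
The hypothesis $p\nmid cD$ gives $u^{p-1}=1$ and $1+4u\neq0$, so this sum equals
\[
4u^{p-1}\,\frac{1+2u}{1+4u}\,(1+4u)^h=\frac{4b}{b+2c}\leg Dp.\qedhere
\]
\end{proof}

\begin{remark}
The constant term formulas and the shift identity in Lemma 2.1 are standard (see \cite{K} and \cite{LWW}), and W. Y. C. Chen, Q.-H. Hou and D. Zeilberger \cite{CHZ} evaluate linear sums modulo $p$ by constant terms. The computation of $T_{p-1}$ in Lemma 2.2 also occurs in \cite{S1} and \cite{WC}.

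The closest antecedents of Lemma 2.3 are \cite{L} and \cite{WZ}. Liu \cite{L} starts from (2.3) with $u=-1$ and evaluates $\sum_{k<p}\binom ki\binom kj$ modulo $p^2$. R.-H. Wang and M. X. X. Zhong \cite{WZ}, following Sun's work on dual sequences \cite{S2}, study the sums $\sum_j\binom kj\binom rjy^j$, of which $f_k(u)$ is the case $r=-1/2$, $y=-4u$. They also use the vanishing modulo $p$ of $\sum_{k<p}\binom ki\binom kj$ for small $i+j$. We therefore claim no novelty for the degree count itself or for (2.4). What we add is the companion formula (2.5) and the reduction of all of (1.3)--(1.6) to this pair of formulas.
\end{remark}

\section{Proof of Theorem 1.3}

Write $T_n=T_n(b,c)$. We use the classical recurrence (see \cite{N})
\[
(n+1)T_{n+1}=(2n+1)bT_n-ndT_{n-1}\qquad(n\ge1),
\]
in the form
\[
(n+1)(T_{n+1}-bT_n)=n(bT_n-dT_{n-1}).\tag{3.1}
\]

\begin{proof}[Proof of Theorem 1.3]
To prove (1.7) we may regard $b$ and $c$ as indeterminates over $\mathbb Z$. Put $W_n=n^2(2bT_nT_{n-1}-T_n^2-dT_{n-1}^2)$. Completing the square in two ways gives
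\[
W_n=n^2\bigl(4cT_{n-1}^2-(T_n-bT_{n-1})^2\bigr),\qquad
dW_n=n^2\bigl(4cT_n^2-(bT_n-dT_{n-1})^2\bigr).\tag{3.2}
\]
By (3.1) and (3.2), $W_{n+1}-dW_n=4c(2n+1)T_n^2$. Since $W_1=4c$, it follows that $W_n$ is $4c$ times the left side of (1.7).

The Laurent polynomial $(b+x+c/x)^{n-1}$ is invariant under $x\mapsto c/x$, so its coefficient of $x^{-1}$ is $cU_{n-1}$. Multiplying it by $b+x+c/x$ and taking constant terms, we find
\[
T_n-bT_{n-1}=2cU_{n-1}.\tag{3.3}
\]
Thus (3.2) gives $W_n=4cn^2(T_{n-1}^2-cU_{n-1}^2)$, and cancelling $4c$ proves (1.7).

Now let $b,c,p$ be as in (1.8), and put $\varepsilon=\leg dp=\pm1$. Modulo $p$ we have $T_{p-1}\equiv\varepsilon$ by Lemma 2.2, and $T_p\equiv b^p\equiv b$ by the definition. By (1.7), the left side of (1.8) is congruent to $1-cU_{p-1}^2$. If $p\mid c$, then $\varepsilon=1$ and (1.8) follows. Otherwise (3.3) gives
\[
cU_{p-1}^2\equiv\frac{b^2(1-\varepsilon)^2}{4c}=\frac{b^2(1-\varepsilon)}{2c}\pmod p,
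\]
and (1.8) follows again.
\end{proof}

\end{document}
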